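\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hd}{{\mathbb H^d}}
\newcommand{\HHH}{{\mathbb H^3}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\Est}{\mathrm E}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\pconn}{p_{\mathrm{conn}}}
\newcommand{\pexp}{p_{\mathrm{exp}}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
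\renewcommand{\rho}{\varrho}

\title{The threshold for thin clusters in percolation in $\Hd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czajkowski proved that, for Bernoulli bond percolation on a transitive graph embedded in $\Hd$, all ends of clusters have one-point boundaries below a threshold $p_0$. We prove a stronger conclusion, which we call thinness, below a threshold $p_*\ge p_0$ that can exceed $p_0$. For geometrically finite graphs, thinness fails above $p_*$. We also show that $p_0$ is exactly the threshold for decay of the two-point function; hence $p_0>\pc$ on all non-amenable graphs in this class. Finally, we construct a tiling of $\HHH$ by compact right-angled polyhedra on which ends with larger boundaries first appear strictly between $\pc$ and $\pu$. The main tool is valid on every graph: if connection probabilities tend to zero uniformly with the distance, then they decay exponentially at every smaller parameter.
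\end{abstract}

\section{Introduction}

In \emph{Bernoulli bond percolation} with parameter $p$ on a graph $G$, the edges are open independently with probability $p$. We write $\omega$ for the subgraph of open edges and $\Pr_p$ for its law. The components of $\omega$ are the \emph{clusters}, and $C(v)$ is the cluster of $v$. The \emph{two-point function} is $\tau_p(x,y)=\Pr_p(x\conn y)$, the probability that $x$ and $y$ lie in one cluster. See \cite{Grim,LP} for background.

\begin{df}
The threshold $\pc$ is the infimum of those $p$ for which there is a.s.\ an infinite cluster, and $\pu$ is the infimum of those for which there is a.s.\ exactly one. With $d_G$ the graph distance, put
\begin{align*}
\pconn&=\sup\Bigl\{p:\ \lim_{r\to\infty}\ \sup_{d_G(x,y)\ge r}\tau_p(x,y)=0\Bigr\},\\
\pexp&=\sup\bigl\{p:\ \tau_p(x,y)\le Ce^{-c\,d_G(x,y)}\text{ for some $c,C>0$ and all $x,y$}\bigr\}.
\end{align*}
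\end{df}

On an infinite transitive graph, $\pc\le\pexp\le\pconn\le\pu$, and all four coincide if the graph is amenable. Benjamini and Schramm \cite{BS96} conjectured that $\pc<\pu$ otherwise. This was proved for planar graphs in \cite{Lal,BS01}, for many tilings of $\HHH$ in \cite{Cz3}, for Gromov hyperbolic graphs in \cite{H19}, for acylindrically hyperbolic groups in \cite{CS}, and recently in general in \cite{OAI}. The threshold $\pexp$ goes back to Schonmann \cite{Sch01}, who showed that $\pexp=\pu$ on one-ended non-amenable transitive planar graphs \cite{Sch02}. Hutchcroft \cite{H20} proved exponential decay below the threshold $p_{2\to2}$ up to which $\tau_p$ is a bounded operator on $\ell^2$. We are interested in the shape of the clusters between $\pc$ and $\pu$ when $G$ lies in $\Hd$.

\subsection{Boundaries of ends}

We use the Poincar\'e ball model of $\Hd$, $d\ge2$. The hyperbolic distance is $\rho(x,y)$ and the Euclidean one is $|x-y|$. \emph{Diameters are always Euclidean.}

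\begin{df}[\cite{Cz}]
The \emph{boundary} $\partial Z$ of $Z\subseteq\Hd$ is the set of its accumulation points on the sphere $\partial\Hd$. An \emph{end} $e$ of $Z$ assigns to each compact $K\subseteq\Hd$ a component $e(K)$ of $Z\setminus K$, so that $e(K')\subseteq e(K)$ when $K\subseteq K'$. Its boundary is $\partial e=\bigcap_K\partial e(K)$.
\end{df}

For a graph embedded in $\Hd$ with a marked vertex $o$, Czajkowski \cite{Cz} introduced
\begin{align*}
p_{1/2}&=\sup\{p:\text{a.s.\ all ends of all clusters have one-point boundaries}\},\\
p_0&=\sup\{p:\Pr_p(\xi\in\partial C(o))=0\text{ for every }\xi\in\partial\Hd\}.
\end{align*}
His main theorem says that, under Assumption \ref{assm} below, all ends have one-point boundaries for $p<p_0$. He asked for which graphs this goes beyond the trivial range $p<\pc$, and whether $\pc<p_{1/2}<\pu$ for some natural tiling in dimension at least three. He also suggested that $p_0=\pu$ for cocompact reflection groups. We strengthen the theorem, answer both questions, and disprove the suggestion.

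\subsection{The graph and the main theorem}

\begin{assm}\label{assm}
$G$ is an infinite connected simple graph embedded in $\Hd$ with geodesic edges. Compact sets meet finitely many vertices and edges, and a group of isometries preserving $G$ acts transitively on the vertex set $V$. The vertex $o$ is the centre of the ball.
\end{assm}

Let $G_R$ be the subgraph induced by $V_R=\{v\in V:\rho(o,v)\ge R\}$.

\begin{df}
Let $\Delta_R$ be the supremum of the diameters of the vertex sets of the components of $\omega\cap G_R$. The configuration $\omega$ is \emph{thin} if $\Delta_R\to0$ as $R\to\infty$.
\end{df}

By Lemma \ref{thin}, $\omega$ is thin if and only if all ends of clusters have one-point boundaries and, for each $\e>0$, only finitely many clusters have diameter greater than $\e$. Our sufficient condition for thinness involves only pairs of vertices.

\begin{df}
Put
\[
\sigma_p(R)=\sup\bigl\{\Pr_p(x\conn y\text{ in }G_R):\ x,y\in V_R,\ |x-y|\ge R^{-3}\bigr\}
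\]
(with $\sup\emptyset=0$) and $p_*=\sup\{p:\sigma_p(R)\to0\text{ as }R\to\infty\}$.
\end{df}

\begin{df}\label{gf}
$G$ is \emph{geometrically finite} if there are a constant $A$ and a family of disjoint open horoballs, containing no vertices, with the following property. Every point of a geodesic segment between two vertices lies in one of the horoballs or within hyperbolic distance $A$ of $V$. If the family can be taken empty, $G$ is \emph{convex cocompact}.
\end{df}

These conditions hold when $V$ is an orbit of a discrete group which is geometrically finite, respectively convex cocompact, in the usual sense \cite{Bow}.

\begin{thm}\label{main}
Let $G$ satisfy Assumption \ref{assm}.
\begin{enumerate}
\item[(a)] If $p<p_*$, then a.s.\ $\Delta_R=O(1/R)$. In particular, $\omega$ is thin and every cluster has only one-point boundaries of ends.
\item[(b)] $p_0=\pconn=\pexp\le p_*$. If $p<p_0$, then a.s.\ $\Delta_R=O(Re^{-R})$.
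\item[(c)] If $G$ is geometrically finite and $p>p_*$, then a.s.\ $\omega$ is not thin. If $G$ is convex cocompact, then $p_*=p_0$.
\end{enumerate}
\end{thm}

The key ingredient is Theorem \ref{decay}, a sharpness theorem for the two-point function on arbitrary graphs. We state it in Section \ref{secdecay} and use it to prove Theorem \ref{main} in Section \ref{secmain}. Its proof is deferred to Section \ref{secproof}.

\subsection{Remarks on the thresholds}

Part (b) decides when the range $p<p_0$ contains supercritical parameters.

\begin{cor}\label{nonam}
Under Assumption \ref{assm}, $\pc<p_0$ if and only if $G$ is non-amenable.
\end{cor}
\begin{proof}
If $G$ is amenable, then $\pc=\pconn=\pu$. On every non-amenable quasi-transitive graph, $\pc<p_{2\to2}$ by \cite[Theorem 1.1]{OAI}; the Gromov hyperbolic case is in \cite{H19}. For $p<p_{2\to2}$ the function $\tau_p(o,\cdot)$ is square-summable, so $p_{2\to2}\le\pconn=p_0$.
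\end{proof}

With cusps, the range in part (a) can be strictly larger than the one in \cite{Cz}.

\begin{exmp}
In the half-space model of $\HHH$, take the group $\Z^2*\Z_2$ generated by the translations by $(4,0,0)$ and $(0,4,0)$ and the reflection in the unit hemisphere. Draw its Cayley graph on the orbit of $(0,0,2)$. It consists of square lattices on horospheres, joined in a tree-like way by single edges. As observed in \cite{LS}, connection probabilities need not decay on this graph: $\pconn=\pc(\Z^2)$, so $p_0=1/2$.

Now return to the ball model. A component of $G_R$ consists of vertices of $V_R$ on one horosphere, together with branches hanging from them away from $o$. These vertices form a set of diameter $O(e^{-R/2})$, and each branch lies in a half-space of diameter $O(e^{-R})$. So $\sigma_1(R)=0$ for large $R$, and $p_*=1$.
\end{exmp}

The next theorem is proved in Section \ref{sectiling}.

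\begin{thm}\label{tiling}
There is a compact right-angled polyhedron in $\HHH$ such that the Cayley graph of its reflection group, with the standard generators, satisfies
\[
\pc<p_0=p_*\le p_{1/2}<\pu<1 .
\]
\end{thm}

\begin{rem}
Theorem \ref{main} locates the threshold for thinness on every geometrically finite graph. We have not proved that $p_{1/2}=p_*$. For that, one would have to exclude an interval above $p_*$ in which infinitely many clusters have diameter bounded below, while all ends still have one-point boundaries. We also leave open the case $p=p_*$, and part (c) for geometrically infinite graphs.
\end{rem}

\section{Definitions: percolation outside a ball}

Let $\ell$ be the largest hyperbolic length of an edge, and define the shells
\[
Y_k=\{v\in V:k\le\rho(o,v)<k+1+\ell\}.
\]
The letters $c,C$ denote positive constants which may change from line to line. We use the following elementary facts. The first holds because hyperbolic distances between distinct vertices are bounded below.
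\begin{enumerate}
\item[(F1)] $\#Y_k\le Ce^{(d-1)k}$, and a Euclidean ball of radius $r$ contains at most $C(1+re^k)^d$ vertices of $Y_k$.
\item[(F2)] An edge with an endpoint in $V_R$ has diameter at most $Ce^{-R}$.
\item[(F3)] For $x,y\in V_R$ we have $\cosh\rho(x,y)\ge1+\frac18e^{2R}|x-y|^2$.
\item[(F4)] If the geodesic segment $[x,y]$ is at hyperbolic distance $r$ from $o$, then $|x-y|\le Ce^{-r}$. Conversely, for each $A$ there is $\gamma>0$ such that $|x-y|\ge\gamma$ whenever $\rho(o,[x,y])\le A$ and $x,y$ are sufficiently far from $o$.
\end{enumerate}

Write $K_n$ for the closed hyperbolic ball of radius $n$ about $o$.

\begin{lem}\label{thin}
\begin{enumerate}
\item[(i)] Let $\cC$ be a cluster and $\e>0$. If for every $n$ some component of $\cC\setminus K_n$ has diameter greater than $\e$, then $\cC$ has an end whose boundary has diameter at least $\e$.
\item[(ii)] $\omega$ is thin if and only if all ends of clusters have one-point boundaries and, for each $\e>0$, only finitely many clusters have diameter greater than $\e$.
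\end{enumerate}
\end{lem}
\begin{proof}
(i) By local finiteness, $\cC\setminus K_n$ has finitely many components. K\"onig's lemma gives a nested sequence of such components, all of diameter greater than $\e$. It determines an end. The boundary of this end is the intersection of their closures in the closed unit ball, so it has diameter at least $\e$.

(ii) Let $\omega$ be thin and let $e$ be an end of a cluster. The vertices of $e(K_R)$ lie in one component of $\omega\cap G_R$. By (F2), $e(K_R)$ has diameter at most $\Delta_R+Ce^{-R}$. The sets $\partial e(K_R)$ are non-empty, compact and nested, so $\partial e$ is a point. The same bound on the diameter applies to every cluster with all its vertices in $V_R$, and only finitely many clusters are not of this kind.

Conversely, suppose that $\Delta_R>\e$ for all $R$. Then for every $n$ there is a cluster $\cC$ such that $\cC\setminus K_n$ has a component of diameter greater than $\e$. If only finitely many clusters have diameter greater than $\e$, one of them serves for all $n$, and (i) applies to it.
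\end{proof}

Since $\Delta_R$ is non-increasing and depends only on $\omega\cap G_R$, thinness is a tail event. Its probability is therefore $0$ or $1$.

\section{Exponential decay of the two-point function}\label{secdecay}

The following theorem needs no symmetry and no bound on degrees or growth. We write $\tau^H_p$ for the two-point function of a graph $H$.

\begin{thm}\label{decay}
For every $\e\in(0,1)$ there exist $\eta,c>0$ with the following property. Let $H$ be a countable graph, and let $D$ be a pseudometric on its vertices with $D(u,v)\le1$ for adjacent $u,v$. Let $q\in[\e,1]$, and suppose that
\[
\tau^H_q(x,y)\le\eta\qquad\text{whenever }D(x,y)\ge1 .
\]
Then $\tau^H_{q-\e}(x,y)\le e^{1-cD(x,y)}$ for all vertices $x,y$.
\end{thm}

\begin{cor}\label{connexp}
On every countable connected graph, $\pconn=\pexp$.
\end{cor}
\begin{proof}
Let $p<q<\pconn$. Apply Theorem \ref{decay} with $\e=q-p$ and $D=d_G/r$, for a sufficiently large $r$.
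\end{proof}

We will apply the theorem to the graphs $G_k$, with $D$ a multiple of the Euclidean distance. This makes connections around a large ball superexponentially unlikely, as in Gou\"ezel's estimates for Green functions \cite{Gou}. The next lemma passes from pairs of vertices to all open paths at once. It plays the role of the summation over scales in \cite[Section 3]{Cz}.

\begin{lem}\label{paths}
Fix $p$. Suppose that $a_k>0$ are such that, for all large integers $k$ and all $x,y\in V_k$,
\[
\Pr_p(x\conn y\text{ in }G_k)\le e^{1-|x-y|/a_k}.
\]
Then, for all large integers $R$,
\[
\Pr_p\Bigl(\Delta_R>4d\sum_{k\ge R}ka_k\Bigr)\le Ce^{-2R}.
\]
\end{lem}
\begin{proof}
Call $k$ \emph{bad} if some $x,y\in Y_k$ with $|x-y|>2dka_k$ are connected in $\omega\cap G_k$. By (F1), this has probability at most $Ce^{2(d-1)k}e^{-2dk}=Ce^{-2k}$. So, outside an event of probability $Ce^{-2R}$, no $k\ge R$ is bad. Assume this.

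Take a finite open path in $G_R$. Let $z$ be a vertex of it nearest to $o$ in the hyperbolic metric, and consider the part of the path from $z$ to one of its endpoints $y$. Put $j=\lfloor\rho(o,z)\rfloor\ge R$ and $n=\lfloor\rho(o,y)\rfloor$. For $j\le k\le n$, let $z_k$ be the first vertex from which this part stays in $V_k$, and put $z_{n+1}=y$. Then $z_j=z$. For $j<k\le n$ the vertex preceding $z_k$ is outside $V_k$, so $\rho(o,z_k)<k+\ell$.

Thus, for $j\le k\le n$, both $z_k$ and $z_{k+1}$ lie in $Y_k$, and they are connected in $\omega\cap G_k$. Hence $|z-y|\le2d\sum_{k\ge R}ka_k$. The same holds for the other endpoint.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $q\in(p,p_*)$, and take $\eta,c$ from Theorem \ref{decay} for $\e=q-p$. On $G_k$ put $D(x,y)=k^3|x-y|$. For large $k$, adjacent vertices are at $D$-distance at most $1$ by (F2), and $\sigma_q(k)\le\eta$. So Theorem \ref{decay} applies to $G_k$, and the hypothesis of Lemma \ref{paths} holds with $a_k=k^{-3}/c$. By the Borel--Cantelli lemma, a.s.\ $\Delta_R=O(1/R)$. The rest follows from Lemma \ref{thin}.
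\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By transitivity and local finiteness, $d_G(x,y)\to\infty$ if and only if $\rho(x,y)\to\infty$. By (F3), the pairs in the definition of $\sigma_p(R)$ have $\rho(x,y)\to\infty$ uniformly as $R\to\infty$. Hence $\pconn\le p_*$. Corollary \ref{connexp} gives $\pconn=\pexp$.

Let $p>\pconn$. There are $\beta>0$ and distinct vertices $y_n$ with $\tau_p(o,y_n)\ge\beta$, and we may assume that $y_n\to\xi\in\partial\Hd$. With probability at least $\beta$, infinitely many $y_n$ lie in $C(o)$, and then $\xi\in\partial C(o)$. Hence $p_0\le\pconn$.

Now let $p<q<\pconn$, and take $\eta,c$ for $\e=q-p$. By (F2) and (F3) there is a constant $b$, independent of $k$, such that $D(x,y)=e^k|x-y|/b$ satisfies the hypotheses of Theorem \ref{decay} on $G_k$. Lemma \ref{paths} with $a_k=be^{-k}/c$ gives a constant $B$ such that
\begin{equation}\label{DeltaR}
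\Pr_p(\Delta_R>BRe^{-R})\le Ce^{-2R}
\end{equation}
for all large integers $R$. This proves the almost sure bound on $\Delta_R$.

It remains to show that $\Pr_p(\xi\in\partial C(o))=0$ for each $\xi\in\partial\Hd$. Suppose that $\xi\in\partial C(o)$ and $\Delta_R\le BRe^{-R}$. Take an open path from $o$ to a vertex $y\in V_R$ with $|y-\xi|\le e^{-R}$, and let $x$ be the first vertex from which it stays in $V_R$. Then
\[
x\in Y_R\cap C(o),\qquad |x-\xi|\le(BR+1)e^{-R}.
\]
By (F1), at most $CR^d$ vertices of $Y_R$ satisfy this inequality. Each has $d_G(o,x)\ge R/\ell$, so it lies in $C(o)$ with probability at most $Ce^{-cR}$, because $p<\pexp$. Together with \eqref{DeltaR}, this gives
\[
\Pr_p(\xi\in\partial C(o))\le Ce^{-2R}+CR^de^{-cR}\xrightarrow[R\to\infty]{}0 .
\]
Hence $p_0\ge\pconn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $p$ such that $\omega$ is thin with positive probability, hence a.s. Let $A$ be as in Definition \ref{gf}, let $\gamma$ be as in (F4), and put $\theta(R)=\Pr_p(\Delta_R\ge\gamma)$. Then $\theta(R)\to0$.

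For $x,y,z\in V$, let $J_R(x,y;z)$ be the event that $x$ and $y$ are joined by an open path whose vertices are all at hyperbolic distance at least $R$ from $z$. Moving $z$ to $o$ by a symmetry of $G$ and using (F4), we get, for all large $R$,
\begin{equation}\label{avoid}
\Pr_p(J_R(x,y;z))\le\theta(R)\qquad\text{whenever }\rho(z,[x,y])\le A .
\end{equation}

\emph{The geometrically finite case.} Let $x,y\in V_R$ and $|x-y|\ge R^{-3}$. By (F4), some $w\in[x,y]$ has $r:=\rho(o,w)\le3\log R+C$.

Suppose that $w$ lies in one of the horoballs. Choose half-space coordinates in which this horoball is the set of points of height greater than $1$. The vertices $o,x,y$ have height at most $1$, so $w$ has height at most $e^r$. Along $[x,y]$ the height has the form $h/\cosh t$, where $t$ is arc length. Hence moving a distance $s$ from $w$ in the descending direction divides the height by at least $\cosh s\ge e^s/2$. So $[x,y]$ meets the horosphere within distance $r+1$ of $w$, at a point which lies in none of the horoballs.

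In either case there is a vertex $z$ with $\rho(z,[x,y])\le A$ and $\rho(o,z)\le6\log R+C$. By \eqref{avoid},
\[
\sigma_p(R)\le\theta(R-6\log R-C)\longrightarrow0 .
\]
Thus $p\le p_*$, which proves the first assertion.

\emph{The convex cocompact case.} Assume also that $p<1$. Fix a large $R$ and $M\ge1$. For $z\in V$, let $E_z$ be the event that all edges with an endpoint at hyperbolic distance less than $R$ from $z$ are closed. Its probability $\beta>0$ does not depend on $z$. Put $k=\lceil M/\beta\rceil$.

If $\rho(x,y)$ is large enough, there are vertices $z_1,\dots,z_k$ within distance $A$ of $[x,y]$ and at mutual distances greater than $2R+\ell$. The events $E_{z_i}$ are independent. If $x\conn y$ and $E_{z_i}$ occurs, then $J_R(x,y;z_i)$ occurs, and this last event is independent of $E_{z_i}$. Therefore
\[
\tau_p(x,y)\le(1-\beta)^k+k\beta\,\theta(R)\le e^{-M}+(M+1)\theta(R).
\]
Letting $\rho(x,y)\to\infty$, then $R\to\infty$, and then $M\to\infty$, we get $p\le\pconn$. By (a), this applies to every $p<p_*$. So $p_*\le\pconn$, and (b) gives $p_*=p_0$.
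\end{proof}

\section{A tiling with three thresholds}\label{sectiling}

We now prove Theorem \ref{tiling}. The polyhedron will have a cycle of five faces with very many sides. They produce an end bounded by a circle at a small value of $p$. A fixed dodecahedral cap keeps $\pu$ away from zero. For the standard facts on Coxeter groups used here, see \cite{Dav}.

\subsection{The polyhedron}

Tile $\HHH$ by regular right-angled dodecahedra, and call the planes of their faces \emph{walls}. The reflection group of one tile labels each wall by a face of that tile, its \emph{type}. Distinct walls of the same type are at positive distance from each other.

Fix a tile $\Theta$ with centre $o$, a face $\Phi$ of $\Theta$, and the wall $\Pi\supset\Phi$. Let $s_1,\dots,s_5$ be, in cyclic order, the walls of the faces of $\Theta$ adjacent to $\Phi$. Let $\Theta'$ be the other tile containing $\Phi$. Let $Q$ be the intersection of the six half-spaces which are bounded by $\Pi,s_1,\dots,s_5$ and contain $\Theta'$.

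For large $n$, let $Q_n$ be the intersection of all closed half-spaces which are bounded by walls and contain $Q\cap K_n$. It is a convex union of tiles. It is compact, since a wall separating one of its tiles from $\Theta'$ must meet $K_n$. Both $\Theta$ and $Q_n$ have $\Phi$ as a face, with right angles along its sides. So
\[
P=\Theta\cup Q_n
\]
is a compact convex right-angled polyhedron. Its faces fall into three sets:
\begin{itemize}
\item the set $T$ of the six faces of $\Theta$ disjoint from $\Phi$;
\item the set $S$ of the five faces lying in $s_1,\dots,s_5$;
\item the set $U$ of the remaining faces, none of which is adjacent to a face in $T$.
\end{itemize}
The region $Q\cap s_i$ has infinite area, so the area of the face of $P$ in $s_i$ tends to infinity with $n$. A right-angled $m$-gon has area $(m-4)\pi/2$. Hence the number of faces in $U$ adjacent to this face also tends to infinity.

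We use the same letter for a face and for the reflection in it. Let $W$ be the reflection group of $P$, and write $W_X$ for the subgroup generated by a set $X$ of faces. Let $G$ be the Cayley graph of $W$, drawn on the orbit of $o$ with geodesic edges. Each edge consists of two perpendiculars dropped from orbit points onto a common face of two copies of $P$. So $G$ satisfies Assumption \ref{assm}, and it is convex cocompact.

Theorem \ref{main} and Corollary \ref{nonam} give $\pc<p_0=p_*\le p_{1/2}$; only the case of Corollary \ref{nonam} covered by \cite{H19} is needed. Since $W$ is finitely presented and one-ended, $\pu<1$ by \cite{BB}. The next two claims complete the proof.

\subsection{Separating $p_{1/2}$ from $\pu$}

\begin{clm}
For every large $n$, $\pu\ge11^{-21}$.
\end{clm}
\begin{proof}
Put $W'=W_{S\cup T}$. It is a subgroup of the reflection group of $\Theta$, and the stabiliser of $\Pi$ in $W'$ is $W_S$. Since $W=W'*_{W_S}W_{S\cup U}$, a path in $G$ which leaves $W'$ from a coset $gW_S$ can re-enter $W'$ only in that coset.

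Choose non-adjacent $t,t'\in T$, put $y_k=(tt')^k$, and suppose that an open path joins $1$ to $y_k$. Erase its excursions from $W'$, and erase loops at the level of cosets of $W_S$. Then join successive $T$-edges by shortest paths inside the cosets, open or not. We obtain a word
\[
h_0t_1h_1\cdots t_mh_m
\]
representing $y_k$. Here $t_i\in T$, the $h_i$ are reduced words in $S$, the $m+1$ cosets $g_iW_S$ visited are distinct, and the $m$ edges labelled by the $t_i$ are distinct and open. The retraction of $W$ onto the infinite dihedral group $W_{\{t,t'\}}$ shows that $m\ge2k$.

We claim that $\sum_i|h_i|\le20m$. (Bounds of this kind are standard for relatively hyperbolic groups \cite{Osin}; we give a direct proof.) Append $(t't)^k$ to the word. By Tits' solution of the word problem, the result can be reduced to the empty word by swapping adjacent distinct commuting letters and cancelling adjacent equal letters. This matches the letters in pairs. Matched letters correspond to edges crossing the same wall, and two pairs with the same letter never interlace.

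Fix $s\in S$. Form a graph on $\{0,\dots,m\}$ with an edge $ij$ for each matched pair of letters $s$ lying in $h_i$ and $h_j$. This graph is outerplanar, because the pairs do not interlace. It has no loops, because a reduced word crosses each wall at most once.

It has no multiple edges either. A double edge $ij$ would give two distinct walls of type $s$, each perpendicular to both $g_i\Pi$ and $g_j\Pi$. The latter are distinct walls of one type, so they have a unique common perpendicular. Both walls of type $s$ would contain it, which is impossible.

The graph therefore has at most $2m$ edges. So $s$ occurs at most $4m$ times in the $h_i$, and $\sum_i|h_i|\le20m$.

Our word thus has length at most $21m$ in an alphabet of $11$ letters. Hence
\[
\tau_p(1,y_k)\le\sum_{m\ge2k}11^{21m+1}p^m ,
\]
which tends to $0$ as $k\to\infty$ if $p<11^{-21}$. If there were a unique infinite cluster, the Harris--FKG inequality would bound $\tau_p$ away from zero.
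\end{proof}

\begin{clm}
For every $p_1>0$, if $n$ is large enough, then $p_{1/2}\le p_1$.
\end{clm}
\begin{proof}
Given $N$, for large $n$ we can choose disjoint sets $U_1,\dots,U_5\subseteq U$ such that $U_i$ consists of $N$ faces adjacent to $s_i$. Let $G_S\subseteq G$ be the Cayley graph of $W_S$. Call its edge $\{g,gs_i\}$ \emph{good} if, for some $u\in U_i$, the detour
\[
g,\quad gu,\quad gus_i=gs_iu,\quad gs_i
\]
is open. All these detours are edge-disjoint. So, for $p\ge p_1$, the good edges form a Bernoulli percolation on $G_S$ with parameter at least $1-(1-p_1^3)^N$. Choose $N$ so that this exceeds both $3/4$ and $\pc(G_S)$, which is less than $1$.

Projected to $\Pi$, the graph $G_S$ is dual to the tiling of $\Pi$ by right-angled pentagons, whose vertices have degree $4$. Dual edges of non-good edges have density less than $1/4$, so a.s.\ they form only finite clusters. Hence a.s.\ there are good circuits surrounding arbitrarily large discs of $\Pi$. There is also an infinite good path, and it meets all these circuits that are large enough.

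Replace the good edges by their open detours, which stay within bounded hyperbolic distance of them. We obtain one cluster of $\omega$ containing a sequence of connected sets which converge to the circle $\partial\Pi$ in the Euclidean Hausdorff metric. By Lemma \ref{thin}(i), this cluster has an end whose boundary is not a point. This holds a.s.\ for every $p\ge p_1$.
\end{proof}

Taking $p_1=11^{-22}$ proves Theorem \ref{tiling}.\qed

\section{Proof of the exponential decay}\label{secproof}

We prove Theorem \ref{decay}. Finite subgraphs of $H$ inherit the hypothesis, and their two-point functions increase to that of $H$. So we may assume that $H$ is finite. We drop it from the notation and put
\[
\delta_p(s)=\max\{\tau_p(x,y):D(x,y)\ge s\},
\]
with $\max\emptyset=0$. This is non-decreasing in $p$ and non-increasing in $s$.

Fix $p>0$ and vertices $x,y$ in one component of $H$. Attach two auxiliary pendant edges $x'x$ and $yy'$, which are always open. When $x\conn y$, call an open edge a \emph{bridge} if its removal separates $x'$ from $y'$ in $\omega$. Every self-avoiding open path from $x'$ to $y'$ crosses the bridges in the same order and direction. List them as $(u_1,v_1),\dots,(u_N,v_N)$; the first and last are auxiliary. The piece of the cluster between consecutive bridges is a \emph{sausage}, and its \emph{length} is $D(v_i,u_{i+1})$. Russo's formula \cite[Theorem 2.25]{Grim} gives
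\begin{equation}\label{russo}
\frac{\mathrm d}{\mathrm dp}\log\tau_p(x,y)=\frac1p\Est_p(N-2\mid x\conn y)\ge\Est_p(N\mid x\conn y)-2 .
\end{equation}
We need to show that the conditional mean of $N$ is at least of order $D(x,y)$.

\subsection{Long sausages}

\begin{lem}\label{saus}
Let $F$ be a set of edges, possibly including auxiliary ones. Let $m\ge1$ be an integer and $s>0$. Let $\mathcal A(F,m,s)$ be the event that $x\conn y$, at most $m$ bridges belong to $F$, and some sausage of length at least $s$ has both its bounding bridges in $F$. Then
\[
\Pr_p(\mathcal A(F,m,s))\le m^2\,\delta_p(s)\,\tau_p(x,y).
\]
\end{lem}
\begin{proof}
For $1\le\alpha,\beta\le m$, let $\mathcal A_{\alpha\beta}$ be the following event: $x\conn y$, and the $\alpha$-th bridge in $F$ counted from $x'$ is immediately followed by the $\beta$-th bridge in $F$ counted from $y'$, with a sausage of length at least $s$ between them. These $m^2$ events cover $\mathcal A(F,m,s)$. So it suffices to show that $\Pr_p(\mathcal A_{\alpha\beta})\le\delta_p(s)\tau_p(x,y)$.

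Consider quadruples $\kappa=(e,f,a,b)$ of the following kind.
\begin{itemize}
\item $e=(u,v)$ and $f=(w,z)$ are oriented edges in $F$ with $D(v,w)\ge s$.
\item $a$ and $b$ are vertex-disjoint connected subgraphs with $x',u\in a$ and $y',z\in b$. Neither contains $v$ or $w$.
\item Exactly $\alpha-1$ edges of $F$ separate $x'$ from $u$ in $a$, and exactly $\beta-1$ edges of $F$ separate $y'$ from $z$ in $b$.
\end{itemize}
Let $E_\kappa$ be the event that $e$ and $f$ are open, $a$ is the cluster of $x'$ in $\omega\setminus\{e\}$, and $b$ is the cluster of $y'$ in $\omega\setminus\{f\}$. Let $H_\kappa$ be obtained from $H$ by deleting the vertices of $a$ and $b$. The event $E_\kappa$ depends only on edges with an endpoint in $a$ or $b$, so it is independent of the configuration on $H_\kappa$.

On $E_\kappa\cap\{v\conn w\text{ in }H_\kappa\}$ we have $x\conn y$. Moreover, $e$ is the $\alpha$-th bridge in $F$ from $x'$, and $f$ is the $\beta$-th from $y'$. So $\omega$ determines $\kappa$, and these events are disjoint. Hence
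\begin{equation}\label{disj}
\sum_\kappa\Pr_p(E_\kappa)\,\tau_p^{H_\kappa}(v,w)\le\tau_p(x,y).
\end{equation}

On $\mathcal A_{\alpha\beta}$, one of these events occurs with $e$ and $f$ consecutive bridges. Then no single edge separates $v$ from $w$ in $\omega\cap H_\kappa$. By Menger's theorem, $v$ and $w$ are joined by two edge-disjoint open paths in $H_\kappa$. The BK inequality \cite[Theorem 2.12]{Grim} now gives
\[
\Pr_p(\mathcal A_{\alpha\beta})\le\sum_\kappa\Pr_p(E_\kappa)\,\tau_p^{H_\kappa}(v,w)^2\le\delta_p(s)\sum_\kappa\Pr_p(E_\kappa)\,\tau_p^{H_\kappa}(v,w).
\]
We conclude by \eqref{disj}.
\end{proof}

\subsection{Polynomial decay}

\begin{lem}\label{poly}
There are $\eta>0$ and $C_1\ge1$, depending only on $\e$, such that $\delta_q(1)\le\eta$ implies
\[
\delta_{q-\e/2}(s)\le C_1s^{-3}\qquad\text{for all }s\ge1.
\]
\end{lem}
\begin{proof}
We first show that, for $r\ge1$, an integer $m\ge8$, and $0<t'<t\le1$,
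\begin{equation}\label{step}
m^2\delta_t(r)\le\tfrac12\quad\Longrightarrow\quad\delta_{t'}(2mr)\le e^{-(t-t')m/4}.
\end{equation}
Let $D(x,y)\ge2mr$. The sum of the lengths of the sausages is at least $D(x,y)-N$. So if $N\le m$, some sausage has length at least $r$. Lemma \ref{saus}, with $F$ the set of all edges, gives $\Pr_p(N\le m\mid x\conn y)\le1/2$ for $0<p\le t$. The right-hand side of \eqref{russo} is then at least $m/2-2\ge m/4$. Integrating over $[t',t]$ proves \eqref{step}.

Choose an integer $M\ge8$, depending only on $\e$, such that
\[
16^{k+1}M^2\exp(-\e M2^k/16)\le\tfrac12\qquad\text{for all }k\ge0 .
\]
Put $\eta=1/(2M^2)$, $q_0=q$ and $r_0=1$, and define
\[
m_k=4^kM,\qquad q_{k+1}=q_k-\e2^{-k-2},\qquad r_{k+1}=2m_kr_k .
\]
We have $m_0^2\delta_{q_0}(r_0)\le1/2$. If $m_k^2\delta_{q_k}(r_k)\le1/2$, then \eqref{step} gives
\begin{equation}\label{scales}
\delta_{q_{k+1}}(r_{k+1})\le\exp(-\e M2^k/16),
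\end{equation}
and so $m_{k+1}^2\delta_{q_{k+1}}(r_{k+1})\le1/2$ by the choice of $M$. Thus \eqref{scales} holds for all $k$.

Now $q_k>q-\e/2$ and $r_k=(2M)^k2^{k(k-1)}$. For $r_{k+1}\le s<r_{k+2}$ we get
\[
s^3\delta_{q-\e/2}(s)\le r_{k+2}^3\exp(-\e M2^k/16),
\]
which is bounded uniformly in $k$. For $1\le s<r_1$ the left-hand side is at most $r_1^3$.
\end{proof}

\subsection{Linearly many bridges}

\begin{proof}[Proof of Theorem \ref{decay}]
Take $\eta$ and $C_1$ from Lemma \ref{poly}, and put $r=(16C_1)^{1/3}$. Let $0<p\le q-\e/2$ and $L=D(x,y)>0$.

The \emph{level} of an edge is the minimum of $D(x,v)$ over its endpoints $v$ in $H$. The two auxiliary edges have levels $0$ and $L$. A sausage between bridges of levels $\lambda$ and $\lambda'$ has length at least $|\lambda-\lambda'|-1$.

For $t\in(0,L)$ and an integer $j\ge0$, let $F_j(t)$ be the set of edges with level in
\[
I_j(t)=[t-2^jr,\ t+2^jr].
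\]
On the event $x\conn y$, call $t$ \emph{sparse} if, for every $j\ge0$, fewer than $2^j$ bridges belong to $F_j(t)$.

Suppose that $t$ is sparse. Then no bridge belongs to $F_0(t)$. The levels of the bridges start at $0$ and end at $L$, so two consecutive bridges have levels on opposite sides of $I_0(t)$. Let $j\ge1$ be the least index for which both belong to $F_j(t)$. Their levels differ by more than $2^{j-1}r+r$, so the sausage between them has length at least $2^{j-1}r$. Thus $\mathcal A(F_j(t),2^j,2^{j-1}r)$ occurs. Lemmas \ref{saus} and \ref{poly} give
\begin{equation}\label{sparse}
\Pr_p(t\text{ is sparse}\mid x\conn y)\le\sum_{j\ge1}4^jC_1(2^{j-1}r)^{-3}=8C_1r^{-3}=\tfrac12 .
\end{equation}

If $t$ is not sparse, it is the centre of an interval $I$ containing the levels of at least $|I|/(2r)$ bridges, where $|I|$ is the length of $I$. By the Vitali covering lemma, there is a disjoint family of such intervals whose fivefold enlargements cover all non-sparse points. These points therefore form a set of Lebesgue measure at most $10rN$. Integrating \eqref{sparse} over $t\in(0,L)$, we obtain
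\[
L/2\le10r\,\Est_p(N\mid x\conn y).
\]
By \eqref{russo}, the derivative of $\log\tau_p(x,y)$ is at least $L/(20r)-2$ for $q-\e<p\le q-\e/2$. Hence
\[
\tau_{q-\e}(x,y)\le\exp\Bigl(\e-\frac{\e L}{40r}\Bigr),
\]
which proves the theorem with $c=\e/(40r)$.
\end{proof}

\begin{rem}
The decomposition into sausages, and the iteration of a differential inequality along a decreasing sequence of parameters, are due to Menshikov \cite{Men}; see \cite[Section 5.2]{Grim}. They also underlie \cite{Cz}. Those arguments bound a long sausage by the probability that a vertex is connected to \emph{some} distant point. This does not tend to zero above $\pc$, and \cite{Cz} deals with that by removing a horoball and assuming $p<p_0$. Lemma \ref{saus} instead conditions on the clusters at both ends of the sausage, so that only the probability of connecting two \emph{given} vertices appears. The price is the factor $m^2$, which the covering argument above removes.
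\end{rem}

\end{document}
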